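\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\h}{\mathcal H}
\newcommand{\ees}{\mathcal E}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ww}{\mathfrak w}
\newcommand{\aA}{\mathfrak a}
\newcommand{\PN}{\mathsf P_N}
\newcommand{\QN}{\mathsf Q_N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\es}{\varepsilon}
\newcommand{\lo}{\underline\ell}
\newcommand{\up}{\overline\ell}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Large deviations principle for time averages of the white-forced
damped nonlinear wave equation: a proof by subadditivity}
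\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Martirosyan and Nersesyan proved that the time averages of a bounded H\"older
observable of the damped nonlinear wave (NLW) equation, driven by a
non-degenerate white noise, obey a large deviations principle (LDP) near the
stationary mean. We give a short self-contained proof of their theorem. It
replaces the analysis of the Feynman--Kac semigroup by the subadditive method,
and it needs neither mixing nor estimates above the energy space. The same
argument shows that the LDP holds on the whole real line, uniformly for initial
data in bounded subsets of the energy space.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $D\subset\R^3$ be a bounded domain with smooth boundary. Our subject is the
large deviations principle (LDP) for time averages along the solutions of the
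stochastic nonlinear wave (NLW) equation
\begin{equation}\label{nlw}
\partial_t^2u+\gamma\partial_tu-\Delta u+f(u)=h(x)+\partial_t\xi(t,x),
\qquad u|_{\partial D}=0 .
\end{equation}
The damping $\gamma$ is positive, $h\in H^1_0(D)$, and $f$ is subcritical and
dissipative in the sense of \eqref{f1}--\eqref{f3} below. The sine--Gordon and
the subcubic Klein--Gordon equations are the main examples. The noise is given by
\begin{equation}\label{noise}
\xi(t,x)=\sum_{j=1}^\infty b_j\beta_j(t)e_j(x),\qquad
b_j>0,\qquad \sum_{j=1}^\infty\lambda_jb_j^2<\infty ,
\end{equation}
where the $\beta_j$ are independent standard Brownian motions and the $e_j$ are
the orthonormal Dirichlet eigenfunctions, $-\Delta e_j=\lambda_je_j$. The pairs
$\uu_t=[u_t,\dot u_t]$ form a Markov family $(\uu_t,\pp_\uu)$ in
$\h=H^1_0(D)\times L^2(D)$. Under the hypotheses of~\cite{MN18} it has exactly one
stationary measure $\mu$, by Theorem~2.3 in~\cite{Mar14}.

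\smallskip
For randomly forced PDE's, an LDP of Donsker--Varadhan type was first obtained by
Gourcy~\cite{Gou07}, for rough noise. Jak\v si\'c, Nersesyan, Pillet, and
Shirikyan~\cite{JNPS15,JNPS18} treated parabolic equations with regular kicks by
studying the large-time behaviour of Feynman--Kac semigroups. Martirosyan and
Nersesyan~\cite{MN18} carried this method over to \eqref{nlw}. They prove a
multiplicative ergodic theorem for potentials of small oscillation, by checking a
growth condition, uniform irreducibility, and a uniform Feller property. They
combine it with exponential tightness in a higher Sobolev norm, local versions of
the theorems of Kifer and G\"artner--Ellis, and the central limit theorem. The
later results on wave equations known to us also go through Feynman--Kac
semigroups, and they concern bounded noise. Chen, Liu, Xiang, and
Zhang~\cite{CLXZ24} obtain a local LDP, and Chen and Xiang~\cite{CX25} obtain a
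full one for initial data in the compact support of the stationary measure.

\smallskip
We give a direct proof of the main theorem of~\cite{MN18}, in the following form.

\begin{mt}
Suppose that \eqref{noise} and \eqref{f1}--\eqref{f3} hold, and let $\mu$ be a
stationary measure. Let $\psi:\h\to\R$ be bounded, H\"older continuous, and
non-constant. Then there are $\es>0$ and a convex function $I^\psi:\R\to\R_+$ such
that
\begin{equation}\label{main}
\lim_{t\to\infty}\frac1t\log\pp_\uu\Bigl\{\frac1t\int_0^t\psi(\uu_s)\dd s\in O\Bigr\}
=-\inf_{p\in O}I^\psi(p)
\end{equation}
for every $\uu\in\h$ and every open set
$O\subset(\langle\psi,\mu\rangle-\es,\langle\psi,\mu\rangle+\es)$. The convergence
is uniform for $\uu$ in any bounded subset of $\h$.
\end{mt}

In~\cite{MN18}, the hypotheses on $f$ are stronger, and $\uu$ ranges over bounded
subsets of $H^{1+\mathfrak s}\times H^{\mathfrak s}$ with $\mathfrak s>0$. These
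sets are bounded in $\h$, so the statement above contains the original one. In
fact, the restriction on $O$ can be dropped if the rate function is allowed to be
infinite; see Theorem~\ref{T:global}. The multiplicative ergodic theorem and the
level-2 statement of~\cite{MN18} are neither used nor reproved here.

\smallskip
Here is the idea of the proof. Suppose that, from \emph{every} point of a ball,
the trajectory has probability at least $\pi$ of having an average close to $p$
on $[0,T]$ and of ending in the same ball. Gluing such pieces gives a lower bound
of order $\pi^{t/T}$ for large $t$. It is therefore enough to pass from one
initial point to all points of a ball, without loss on the exponential scale. A
finite-dimensional feedback and the Girsanov theorem do this at a cost
independent of $T$, provided that the reference trajectory satisfies
$\int_0^s|\uu_\sigma|^2\dd\sigma\le R^2s$ for \emph{all} $s\le T$. The failure of
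this condition is not negligible in comparison with a large deviation. However,
the single inequality $\int_0^t|\uu_\sigma|^2\dd\sigma\le Kt$ does fail with
negligible probability when $K$ is large. By a maximal inequality, it implies the
required condition once an arbitrarily small fraction of the time interval has
been cut off.

The tools are classical. The subadditive method is due to Ruelle and
Lanford~\cite{Rue65,Lan73}; see also~\cite{BZ79}. For Markov chains it is usually
applied under a uniform comparison of the transition probabilities (Chapter~6
in~\cite{DZ98}), which Daures~\cite{Dau26} recently relaxed for chains with
densities on $\R^d$. The combination of a Foia\c s--Prodi estimate with the
Girsanov theorem comes from the theory of mixing~\cite{EMS01,Hai02,BKS20}. Our
auxiliary equation \eqref{aux} is the one used in~\cite{Mar14,MN18}, and
Lemmas~\ref{L:energy} and~\ref{L:modes} are variants of estimates
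in~\cite{Mar14}. The choice of a good starting time is a continuous version of
the Pliss lemma~\cite{Pli72}. Our contribution is to use that choice to make
asymptotic coupling a substitute for the comparison of transition probabilities.

\smallskip
Section~\ref{S:1} states the global LDP and reduces it to four propositions.
Section~\ref{S:2} deduces the Main Theorem. The propositions are proved in
Sections~\ref{S:3} and~\ref{S:4}, and two standard estimates are proved in the
Appendix.

\subsection*{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of
$L^2=L^2(D)$. The space $H^1=H^1_0(D)$ has the norm $\|u\|_1=\|\nabla u\|$. On
$\h$ we use the Hilbert norm
\[
|[u,v]|^2=\|u\|_1^2+\|v+\alpha u\|^2,\qquad
\alpha=\min\{\lambda_1/(2\gamma),\gamma/3\},
\]
and $B_R$ is the closed ball of radius $R$ about the origin. The orthogonal
projection of $L^2$ onto the span of $e_1,\dots,e_N$ is $\PN$, and
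$\QN=\mathrm{Id}-\PN$. We write $\langle\psi,\mu\rangle=\int\psi\dd\mu$,
$\log0=-\infty$, and $\inf\varnothing=+\infty$. The constant $C$ may change from
line to line.

\section{Global LDP for the NLW equation}\label{S:1}

\subsection{Stochastic NLW equation and two a priori estimates}\label{S:1.1}

Let $f\in C^1(\R)$ vanish at zero, and let $F$ be its primitive. We assume that
\begin{align}
|f'(u)|&\le C(1+|u|^\rho),\label{f1}\\
F(u)&\ge-\nu u^2-C,\label{f2}\\
f(u)u-F(u)&\ge-\nu u^2-C\label{f3}
\end{align}
for all $u\in\R$, where $1\le\rho<2$ and $0<\nu\le\lambda_1/8$. These conditions
follow from those of~\cite{MN18}. There $f\in C^2$ and
$|f''(u)|\le C(|u|^{\rho-1}+1)$ with $0<\rho<2$, which gives \eqref{f1} with
exponent $\rho\vee1$. Also $\nu<(\lambda_1\wedge\gamma)/8$, and \eqref{f2} has an
additional non-negative term on the right.

By \eqref{f1} and the embedding $H^1\subset L^6$,
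\begin{equation}\label{lip}
\|f(u+w)-f(u)\|\le C(1+\|u\|_1+\|w\|_1)^\rho\|w\|_1 .
\end{equation}
The linear part of \eqref{nlw} is the operator $\Lambda[u,v]=[v,\Delta u-\gamma v]$.
For $\uu=[u,v]$ in its domain and $z=v+\alpha u$, the choice of $\alpha$ gives
\begin{align}
2(\Lambda\uu,\uu)_\h&=-2\alpha\|u\|_1^2-2(\gamma-\alpha)\|z\|^2
+2\alpha(\gamma-\alpha)(u,z)\notag\\
&\le-2\alpha\|u\|_1^2-(\gamma-\alpha)\|z\|^2+\alpha^2\gamma\|u\|^2
\le-\tfrac32\alpha|\uu|^2.\label{diss}
\end{align}
The function $Y=\uu_t-[0,\xi(t)]$ solves
$\dot Y=\Lambda Y+[\xi,\,h-\gamma\xi-f(Y_1)]$. By \eqref{lip}, this equation is
locally well posed for each path $\xi\in C([0,T];H^1)$. Its solution is unique,
and where it exists on $[0,T]$ it depends continuously on $\xi$ as an element of
$C([0,T];\h)$. The energy inequality \eqref{ito} excludes blow-up almost surely,
and the solutions form a Markov family with continuous paths. These facts are
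standard; see~\cite{DPZ92,Mar14}.

We need two more properties of the equation, both proved in the Appendix.

\begin{lemma}\label{L:energy}
There are $\varkappa,C>0$ such that, for every $r>0$ and some $C_r>0$,
\[
\E_\uu\exp\Bigl(\varkappa\int_0^t|\uu_s|^2\dd s\Bigr)\le C_re^{Ct},
\qquad \uu\in B_r,\quad t\ge0 .
\]
\end{lemma}

\begin{lemma}\label{L:modes}
For any $r,\es>0$ there is $N\ge1$ such that, for all $u,w\in H^1$ with
$\|w\|_1\le r$,
\[
\|\QN(f(u+w)-f(u))\|\le\es\,(1+\|u\|_1^2)\,\|w\|_1 .
\]
\end{lemma}

\subsection{Statement of the result}

Fix a non-constant bounded function $\psi:\h\to\R$ that is uniformly continuous on
bounded sets. After rescaling, we may assume that $|\psi|\le1$. Set
\[
A_t=\frac1t\int_0^t\psi(\uu_s)\dd s,\qquad J=(\inf\psi,\sup\psi),
\]
so that $A_t$ always lies in the compact interval $\bar J$.

\begin{theorem}\label{T:global}
Under conditions \eqref{noise} and \eqref{f1}--\eqref{f3}, there is a convex lower
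semicontinuous function $I:\R\to[0,+\infty]$, finite on $J$, such that
\begin{equation}\label{global}
\lim_{t\to\infty}\frac1t\log\pp_\uu\{A_t\in O\}=-\inf_OI
\end{equation}
for every open set $O\subset\R$, uniformly for $\uu$ in bounded subsets of $\h$.
\end{theorem}

\subsection{Reduction to cutting, shadowing, and gluing}

For $p\in\R$ and $r,\delta>0$, we want to compare the rates
\begin{align*}
\up_r(p,\delta)&=\limsup_{t\to\infty}\frac1t\log\sup_{\uu\in B_r}
\pp_\uu\{|A_t-p|<\delta\},\\
\lo_r(p,\delta)&=\liminf_{t\to\infty}\frac1t\log\inf_{\uu\in B_r}
\pp_\uu\{|A_t-p|<\delta\}.
\end{align*}
To this end, for $R\ge1$ and $T>0$, we introduce the event
\[
G_R(T,p,\delta)=\Bigl\{|A_T-p|<\delta,\ \ |\uu_T|\le R,\ \
\int_0^s|\uu_\sigma|^2\dd\sigma\le R^2s\text{ for all }s\le T\Bigr\}
\]
and the numbers
\begin{align*}
g_R(T,p,\delta)&=\sup_{\uu\in\h}\pp_\uu\bigl(G_R(T,p,\delta)\bigr),\\
\pi_R(T,p,\delta)&=\inf_{\uu\in B_R}\pp_\uu\{|A_T-p|<\delta,\ |\uu_T|\le R\}.
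\end{align*}
The next three propositions lead from $\up$ to $g$, from $g$ to $\pi$, and from
$\pi$ to $\lo$. The fourth will show that the rate function is finite.

\begin{proposition}[Cutting]\label{P:cut}
For any $\uu\in\h$, $t>0$, and $\eta\in(0,1)$,
\[
g_R\bigl((1-\eta)t,p,\delta+2\eta\bigr)\ge\frac12\,
\pp_\uu\Bigl\{|A_t-p|<\delta,\ \int_0^t|\uu_s|^2\dd s\le\tfrac14\eta R^2t\Bigr\}.
\]
\end{proposition}

\begin{proposition}[Shadowing]\label{P:shadow}
For any $R\ge1$ and $\delta,\eta>0$ there are $c,T_0>0$ such that
\[
\pi_{2R}(T,p,2\delta)\ge c\,g_R(T,p,\delta)^{1+\eta},\qquad T\ge T_0,\quad p\in\R .
\]
\end{proposition}

\begin{proposition}[Gluing]\label{P:glue}
If $T_1,T_2>0$, $\theta_1,\theta_2>0$, and $\theta_1+\theta_2=1$, then
\[
\lo_R(\theta_1p_1+\theta_2p_2,2\delta)\ge
\sum_{i=1}^2\frac{\theta_i}{T_i}\log\pi_R(T_i,p_i,\delta).
\]
\end{proposition}

\begin{proposition}\label{P:loop}
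For any $\aA\in\h$ and $\delta\in(0,1)$ there is $R\ge1$ such that
$g_R(T,\psi(\aA),\delta)>0$ for all integers $T\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:global}]
{\it Step~1: The main inequality}. We claim that
\begin{equation}\label{key}
\lo_{r'}(\theta_1p_1+\theta_2p_2,8\delta)\ge
\theta_1\up_r(p_1,\delta)+\theta_2\up_r(p_2,\delta)
\end{equation}
for all $r,r',\delta>0$, all $p_1,p_2\in\R$, and all positive $\theta_i$ with sum
$1$. We may assume that both numbers $\ell_i=\up_r(p_i,\delta)$ are finite. Let
$0<\eta<1\wedge(\delta/2)$. By Lemma~\ref{L:energy} and the Chebyshev inequality,
\[
\sup_{\uu\in B_r}\pp_\uu\Bigl\{\int_0^t|\uu_s|^2\dd s>\tfrac14\eta R^2t\Bigr\}
\le C_r\exp\bigl((C-\tfrac14\varkappa\eta R^2)t\bigr).
\]
Choose $R\ge1\vee r'$ so large that
$C-\frac14\varkappa\eta R^2<\ell_1\wedge\ell_2$. Removing this event then does not
change the rates $\ell_i$, and Proposition~\ref{P:cut} gives
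\[
\limsup_{T\to\infty}\frac1T\log g_R(T,p_i,2\delta)\ge\frac{\ell_i}{1-\eta}.
\]
By Proposition~\ref{P:shadow},
\[
\limsup_{T\to\infty}\frac1T\log\pi_{2R}(T,p_i,4\delta)\ge\frac{1+\eta}{1-\eta}\,\ell_i .
\]
The times $T_1,T_2$ in Proposition~\ref{P:glue} are arbitrary, so
\[
\lo_{2R}(\theta_1p_1+\theta_2p_2,8\delta)\ge
\frac{1+\eta}{1-\eta}\,(\theta_1\ell_1+\theta_2\ell_2).
\]
Since $\lo_{r'}\ge\lo_{2R}$, we obtain \eqref{key} by letting $\eta\to0$.

\medskip
{\it Step~2: Upper and lower bounds}. Define
$I(p)=-\inf_{\delta>0}\up_1(p,\delta)\in[0,+\infty]$. This function is lower
semicontinuous, because $\up_1(p,\delta)\ge-I(q)$ whenever $|q-p|<\delta$.
Inequality \eqref{key} with $p_1=p_2=p$ gives
\[
\up_1(p,\delta)\le\lo_r(p,8\delta)\le\up_r(p,8\delta)\le\up_1(p,64\delta).
\]
Thus, for every $r>0$, both $\lo_r(p,\delta)$ and $\up_r(p,\delta)$ decrease to
$-I(p)$ as $\delta\downarrow0$. Letting $\delta\to0$ in \eqref{key}, we see that
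$I$ is convex. Moreover, for open $O$ and compact $K$ in $\R$,
\begin{align}
\liminf_{t\to\infty}\frac1t\log\inf_{\uu\in B_r}\pp_\uu\{A_t\in O\}&\ge-\inf_OI,
\label{LB}\\
\limsup_{t\to\infty}\frac1t\log\sup_{\uu\in B_r}\pp_\uu\{A_t\in K\}&\le-\inf_KI.
\label{UB}
\end{align}
For \eqref{LB}, note that $O$ contains an interval around each of its points. For
\eqref{UB}, take any $a<\inf_KI$ and cover $K$ by finitely many intervals
$(p-\delta,p+\delta)$ with $\up_r(p,\delta)<-a$.

\medskip
{\it Step~3: Finiteness of $I$}. Let $\aA\in\h$ and $\delta\in(0,1)$.
Propositions~\ref{P:loop} and~\ref{P:shadow} provide $R$ and $T$ with
$\pi_{2R}(T,\psi(\aA),2\delta)>0$. Hence $\lo_{2R}(\psi(\aA),4\delta)>-\infty$ by
Proposition~\ref{P:glue}, and \eqref{UB} shows that $I$ is finite at some point of
$[\psi(\aA)-4\delta,\psi(\aA)+4\delta]$. So $I$ is finite at points arbitrarily
close to either end of $J$. By convexity, it is finite and continuous on $J$.

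\medskip
{\it Step~4: The limit}. Let $O$ be open and let $K$ be the closure of $O\cap J$.
Then $O\cap\bar J\subset K$, so $\{A_t\in O\}\subset\{A_t\in K\}$. For every
$p\in\bar J$ we have $\limsup_{J\ni q\to p}I(q)\le I(p)$, by continuity if
$p\in J$ and by convexity if $p$ is an end-point. Therefore $\inf_OI\le\inf_KI$,
and \eqref{global} follows from \eqref{LB} and \eqref{UB}.
\end{proof}

\section{Proof of the Main Theorem}\label{S:2}

{\it Step~1: Position of the mean}. Set $m=\langle\psi,\mu\rangle$ and choose $r$
with $\mu(B_r)>0$. Theorem~\ref{T:global} with $O=J$ shows that, for large $t$,
$\pp_\uu\{A_t\in J\}>0$ for all $\uu\in B_r$. So for the stationary process with
initial law $\mu$, the variable $A_t$ takes its values in $\bar J$ and lies in $J$
with positive probability. Its mean is $m$, whence $m\in J$.

\medskip
{\it Step~2: The function $I^\psi$}. Take any $\es>0$ with
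$[m-\es,m+\es]\subset J$. Being finite and convex on $J$, the function $I$ has a
finite Lipschitz constant $L$ on this segment. The formula
\[
I^\psi(p)=\min_{|q-m|\le\es}\bigl(I(q)+L|p-q|\bigr)
\]
defines a convex function $\R\to\R_+$ that equals $I$ on $[m-\es,m+\es]$. Hence
\eqref{main} and its uniformity follow from Theorem~\ref{T:global}.\qed

\section{Cutting and gluing of trajectories}\label{S:3}

\subsection{Choice of a good starting time}

We use the one-sided Hardy--Littlewood maximal inequality: if $\varphi\ge0$ is
continuous on $[0,t]$ and $\lambda>0$, then
\begin{equation}\label{max}
\operatorname{Leb}\Bigl\{a\in(0,t):\int_a^s\varphi>\lambda(s-a)
\text{ for some }s\in(a,t]\Bigr\}\le\frac1\lambda\int_0^t\varphi .
\end{equation}
Indeed, by the rising sun lemma of F.~Riesz (Chapter~3 in~\cite{SS05}), this set
is a union of disjoint open intervals $(a_k,a_k')$ with
$\lambda(a_k'-a_k)\le\int_{a_k}^{a_k'}\varphi$.

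\begin{proof}[Proof of Proposition~\ref{P:cut}]
Let $\Gamma$ be the event on the right-hand side and let $T=(1-\eta)t$. For
$a\in[0,\eta t]$, denote by $G^a$ the event that the shifted path
$(\uu_{a+s})_{s\le T}$ satisfies the three conditions defining
$G_R(T,p,\delta+2\eta)$. Consider a trajectory in $\Gamma$.
\begin{itemize}
\item The first condition holds for every $a$. Indeed, as $|\psi|\le1$, the
average over $[a,a+T]$ differs from $A_t$ by at most $2\eta$.
\item The second fails on a set of $a$ of measure at most
$R^{-2}\int_0^t|\uu_s|^2\dd s\le\eta t/4$, by the Chebyshev inequality.
\item The third fails on a set of $a$ of measure at most $\eta t/4$, by
\eqref{max} with $\varphi(s)=|\uu_s|^2$ and $\lambda=R^2$.
\end{itemize}
Consequently,
\[
\frac1{\eta t}\int_0^{\eta t}\I_{G^a}\dd a\ge\frac12\,\I_\Gamma .
\]
Take the expectation. The Markov property at the non-random time $a$ gives
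$\pp_\uu(G^a)\le g_R(T,p,\delta+2\eta)$, and the result follows.
\end{proof}

\subsection{Concatenation}

\begin{proof}[Proof of Proposition~\ref{P:glue}]
Let $n_i=\lfloor\theta_it/T_i\rfloor$. Starting at time $0$, lay down $n_1$
consecutive intervals of length $T_1$, followed by $n_2$ intervals of length
$T_2$. Consider the event that, on each interval of the $i$-th kind, the average
of $\psi(\uu_s)$ is within $\delta$ of $p_i$ and the trajectory ends in $B_R$. By
the Markov property, for every $\uu\in B_R$ its probability is at least
$\pi_R(T_1,p_1,\delta)^{n_1}\pi_R(T_2,p_2,\delta)^{n_2}$. Since
$0\le\theta_it-n_iT_i\le T_i$, on this event
\[
|A_t-\theta_1p_1-\theta_2p_2|\le\delta+\frac1t\sum_{i=1}^2T_i(1+|p_i|),
\]
which is less than $2\delta$ for large $t$. It remains to note that
$n_i/t\to\theta_i/T_i$.
\end{proof}

\subsection{Periodic trajectories}

\begin{proof}[Proof of Proposition~\ref{P:loop}]
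Choose finite linear combinations $a,b$ of the $e_j$ with
$|\psi([a,b])-\psi(\aA)|<\delta/4$, and a smooth $1$-periodic function
$\chi:\R\to\R$ with $\chi'=1$ on $[0,1-\delta/8]$. For an integer $n\ge1$, set
\[
v(t)=a+n^{-1}\chi(nt)\,b,\qquad \vv_t=[v(t),\dot v(t)].
\]
The curve $\vv$ is $1$-periodic, and
\[
\int_0^1\psi(\vv_t)\dd t=\int_0^1\psi\bigl([a+n^{-1}\chi(s)b,\,\chi'(s)b]\bigr)\dd s
\ \longrightarrow\ \int_0^1\psi\bigl([a,\chi'(s)b]\bigr)\dd s
\]
as $n\to\infty$. The limit is within $\delta/4$ of $\psi([a,b])$. We can therefore
fix $n$ so that the left-hand side is within $\delta/2$ of $\psi(\aA)$. Let
$R=1+\max_t|\vv_t|$. For any integer $T\ge1$, every path close enough to $\vv$ in
$C([0,T];\h)$ satisfies the conditions defining $G_R(T,\psi(\aA),\delta)$.

Now $\vv$ is the solution of \eqref{nlw} issued from $\vv_0$ when $\xi$ is
replaced by
\[
\phi(t)=\int_0^t\bigl(\ddot v+\gamma\dot v-\Delta v+f(v)-h\bigr)\dd s .
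\]
We have $\phi\in C([0,T];H^1)$, because $v$ is smooth and vanishes on
$\partial D$, $f(0)=0$, and $h\in H^1$. By \eqref{noise}, the process $\xi$ falls
in any given neighbourhood of $\phi$ in this space with positive probability.
Indeed, for large $N$ the path $\QN\phi$ is small, $\QN\xi$ is small with positive
probability, and $\PN\xi$ is an independent non-degenerate Brownian motion in
dimension $N$. Since the solution depends continuously on $\xi$, we conclude that
$\pp_{\vv_0}(G_R(T,\psi(\aA),\delta))>0$.
\end{proof}

\section{Shadowing}\label{S:4}

\subsection{Construction of the auxiliary process}

Fix $R\ge1$. Let $N$ be given by Lemma~\ref{L:modes} for $r=6R$ and
$\es=\frac12\wedge\frac{\alpha}{4(1+R^2)}$. Take any $T>0$, $\uu\in B_R$, and
$\uu'\in B_{2R}$. Let $\uu_s=[u_s,\dot u_s]$ be the solution of \eqref{nlw} issued
from $\uu$, and define the stopping time
\[
\tau=T\wedge\inf\Bigl\{s\ge0:\int_0^s|\uu_\sigma|^2\dd\sigma\ge R^2s+1\Bigr\}.
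\]
Thus
\begin{equation}\label{growth}
\int_0^s(1+|\uu_\sigma|^2)\dd\sigma\le(1+R^2)s+1,\qquad s\le\tau .
\end{equation}
Let $\ww_s=[w_s,\dot w_s]$ be the maximal solution of
\begin{equation}\label{aux}
\partial_t^2w+\gamma\partial_tw-\Delta w+\QN\Phi=0,\qquad
\Phi=f(u+w)-f(u),\qquad\ww_0=\uu'-\uu .
\end{equation}
By \eqref{lip}, this equation can be solved path by path, and $\ww$ is adapted.

\begin{lemma}\label{L:FP}
The process $\ww$ exists on $[0,\tau]$, and almost surely
\begin{gather}
|\ww_s|\le5Re^{-\alpha s/2},\qquad s\le\tau,\label{FP}\\
\int_0^\tau\|\Phi_s\|_{L^1}^2\dd s\le C(R),\label{cost}
\end{gather}
where the constant $C(R)$ is non-random and independent of $T$, $\uu$, and $\uu'$.
\end{lemma}

\begin{proof}
{\it Step~1: Proof of \eqref{FP}}. As long as $|\ww_s|\le6R$, inequality
\eqref{diss} and Lemma~\ref{L:modes} give
\[
\frac{\mathrm d}{\mathrm ds}|\ww_s|^2\le-\tfrac32\alpha|\ww_s|^2+2\|\QN\Phi_s\|\,|\ww_s|
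\le\bigl(-\tfrac32\alpha+2\es(1+|\uu_s|^2)\bigr)|\ww_s|^2 .
\]
We have $|\ww_0|\le3R$. For $s\le\tau$, the Gronwall lemma, \eqref{growth}, and
the choice of $\es$ imply
\[
|\ww_s|^2\le9R^2e^{1-\alpha s}\le25R^2e^{-\alpha s}.
\]
So $|\ww_s|$ cannot reach $6R$ before time $\tau$. This proves the existence and
\eqref{FP}.

\medskip
{\it Step~2: Proof of \eqref{cost}}. Here the constants depend on $R$, and
$s\le\tau$. Since $\|\dot u_s\|\le C(1+|\uu_s|^2)$, inequality \eqref{growth}
yields $\|u_s\|\le C(1+s)$. By \eqref{f1}, we have $|\Phi|\le C(1+u^2+w^2)|w|$.
Using $\int_Du^2|w|\le\|u\|\,\|u\|_{L^4}\|w\|_{L^4}$, the embedding
$H^1\subset L^4$, and \eqref{FP}, we get
\[
\|\Phi_s\|_{L^1}\le C\bigl(1+\|u_s\|\,\|u_s\|_1+\|w_s\|_1^2\bigr)\|w_s\|_1
\le C(1+s)(1+|\uu_s|)e^{-\alpha s/2}.
\]
Hence $\|\Phi_s\|_{L^1}^2\le C(1+|\uu_s|^2)e^{-\alpha s/2}$. Splitting $[0,\tau]$
at the integers and using \eqref{growth} again, we bound the integral in
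\eqref{cost} by $C\sum_{k\ge0}(1+k)e^{-\alpha k/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:shadow}}

Write $G=G_R(T,p,\delta)$. Letting $s\to0$ in its definition, we see that
$\pp_\uu(G)=0$ unless $\uu\in B_R$. So we take $\uu\in B_R$ and $\uu'\in B_{2R}$
and use the construction above, on a probability space with measure $\pp$. It
suffices to show that
\begin{equation}\label{goal}
\pp_{\uu'}\{|A_T-p|<2\delta,\ |\uu_T|\le2R\}\ge c\,\pp(G)^{1+\eta},\qquad T\ge T_0,
\end{equation}
with $c$ and $T_0$ independent of $\uu$, $\uu'$, and $p$.

\medskip
{\it Step~1: Change of measure}. Define $\zeta(s)\in\R^N$ by
$\zeta_j(s)=b_j^{-1}(\Phi_s,e_j)$ for $s\le\tau$ and $\zeta(s)=0$ for $s>\tau$.
The functions $e_j$ are bounded, so \eqref{cost} gives
\[
V:=\int_0^T\sum_{j=1}^N\zeta_j(s)^2\dd s\le C_*
\]
with a non-random constant $C_*=C_*(R)$. Set
\[
M=\sum_{j=1}^N\int_0^T\zeta_j\dd\beta_j,\qquad Z=e^{-M-V/2},\qquad
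\mathrm d\Q=Z\dd\pp .
\]
By the Girsanov theorem, $\Q$ is a probability measure under which
\[
\xi'(s)=\xi(s)+\int_0^{s\wedge\tau}\PN\Phi_\sigma\dd\sigma,\qquad s\le T,
\]
has the original law of $\xi$. Let $\uu_s'$ be the solution of \eqref{nlw} issued
from $\uu'$ and driven by $\xi'$. Its law under $\Q$ is $\pp_{\uu'}$. Adding
\eqref{nlw} and \eqref{aux}, we see that $u+w$ solves the same problem on
$[0,\tau]$. By pathwise uniqueness, $\uu_s'=\uu_s+\ww_s$ for $s\le\tau$.

\medskip
{\it Step~2: Comparison of the trajectories}. On $G$ we have $\tau=T$. Hence
$|\uu_s'-\uu_s|\le5Re^{-\alpha s/2}$ on $[0,T]$, and $|\uu_T'|\le2R$ if $T$ is
large. Let $r=2R/\sqrt\delta$, and let $\omega$ be the modulus of continuity of
$\psi$ on $B_{r+5R}$. On $G$, the proportion of times $s\le T$ with $|\uu_s|>r$ is
at most $R^2/r^2=\delta/4$. Therefore
\[
\frac1T\int_0^T|\psi(\uu_s')-\psi(\uu_s)|\dd s\le\frac\delta2
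+\frac1T\int_0^T\omega(5Re^{-\alpha s/2})\dd s\le\delta
\]
for large $T$. Both conditions on $T$ depend only on $R$, $\delta$, and $\psi$,
and they define $T_0$. For $T\ge T_0$, the left-hand side of \eqref{goal} is thus
at least $\Q(G)$.

\medskip
{\it Step~3: Comparison of the measures}. The variable $\exp(M/\eta-V/(2\eta^2))$
has mean $1$, so
\[
\E Z^{-1/\eta}\le\exp\bigl(\tfrac12C_*(\eta^{-2}+\eta^{-1})\bigr).
\]
The H\"older inequality, applied to
$\I_G=(\I_GZ)^{1/(1+\eta)}Z^{-1/(1+\eta)}$, gives
\[
\pp(G)^{1+\eta}\le\Q(G)\,\bigl(\E Z^{-1/\eta}\bigr)^\eta
\le\Q(G)\exp\bigl(\tfrac12C_*(1+\eta^{-1})\bigr).
\]
This proves \eqref{goal} with $c=\exp(-\frac12C_*(1+\eta^{-1}))$.\qed

\section{Appendix}

\subsection*{Proof of Lemma~\ref{L:energy}}

We follow Section~3 of~\cite{Mar14}. The energy
$\ees(\uu)=|\uu|^2+2\int_DF(u)\dd x$ is bounded on balls by \eqref{f1}.
Conditions \eqref{f2} and \eqref{f3} imply
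\[
\ees(\uu)\ge\tfrac34|\uu|^2-C,\qquad (f(u),u)\ge-\tfrac14|\uu|^2-C .
\]
Let $z=\dot u+\alpha u$ and $\mathfrak B=\sum_jb_j^2$. The It\^o formula and
\eqref{diss} give
\begin{align}
\ees(\uu_t)&\le\ees(\uu_0)+\int_0^t\bigl(-\tfrac32\alpha|\uu_s|^2
-2\alpha(f(u),u)+2(h,z)+\mathfrak B\bigr)\dd s+M_t\notag\\
&\le\ees(\uu_0)-\frac\alpha2\int_0^t|\uu_s|^2\dd s+Ct+M_t,\label{ito}
\end{align}
where $M_t=2\sum_jb_j\int_0^t(z,e_j)\dd\beta_j$. This local martingale satisfies
$\langle M\rangle_t\le4\mathfrak B\int_0^t|\uu_s|^2\dd s$. With
$k=\alpha/(8\mathfrak B)$, it follows that
\[
\frac{k\alpha}4\int_0^t|\uu_s|^2\dd s\le k\,\ees(\uu_0)+C(1+t)
+\Bigl(kM_t-\frac{k^2}2\langle M\rangle_t\Bigr).
\]
The exponential of the last bracket is a supermartingale starting from $1$. This
gives the lemma with $\varkappa=k\alpha/4$.\qed

\subsection*{Proof of Lemma~\ref{L:modes}}

Since $\rho<2$, inequality \eqref{lip} gives the estimate for every $N$ as soon as
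$\|u\|_1$ exceeds some $r'=r'(r,\es)$. For $\|u\|_1\le r'$ and $w\ne0$, write
\[
f(u+w)-f(u)=\|w\|_1\int_0^1f'(u+\sigma w)\,\frac{w}{\|w\|_1}\dd\sigma .
\]
The integrand belongs to the set
$\mathcal K=\{f'(a)b:\|a\|_1\le r+r',\ \|b\|_1\le1\}$. Let $q=2\rho+2<6$. By
\eqref{f1}, the map $a\mapsto f'(a)$ is continuous from $L^q$ to $L^{q/\rho}$, so
$(a,b)\mapsto f'(a)b$ is continuous from $L^q\times L^q$ to $L^2$. The embedding
$H^1\subset L^q$ is compact, hence $\mathcal K$ is relatively compact in $L^2$.
Thus $\|\QN g\|\le\es$ for all $g\in\mathcal K$ when $N$ is large.\qed

\end{document}
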